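# Inverse Contractions of 2nd Order Quantum Superintegrable Systems and the Saving of Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Miller and Post showed that the quadratic algebras of the 2D 2nd order superintegrable systems are contractions of the algebra of the generic system S9. They obtained the Askey scheme by "saving" particular representations in the limit. We show that all representations can be saved at once. For every contraction of the generic system on the $n$-sphere, or of any of its limits, there are homomorphisms from the original algebra to the contracted one that tend to the identity. The only hypothesis is an explicit open condition on the limiting coupling constants. For contractions of S9 this condition is also necessary. When it fails, every irreducible representation of a nondegenerate 2D system is still a limit of representations of S9. In each dimension $n\ge3$ the corresponding unconditional statement is false.

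*Key words:* superintegrable systems; quadratic algebras; Racah algebra; contractions

## 1 Introduction

A Hamiltonian $H=\Delta_n+V$ is 2nd order superintegrable if it has $2n-1$ algebraically independent symmetries of order two. These generate a quadratic algebra, which acts on each eigenspace of $H$. Singular changes of coordinates take one such system to another and contract the algebra, as so(3) contracts to e(2) in the work of İnönü and Wigner [13]. A representation of the limit algebra is *saved* if it is a limit of representations of the original one. Convergence of the structure constants does not guarantee this.

Kalnins, Miller and Post [14] showed that, up to Stäckel transform and one isolated exception, the 2D systems are limits of the generic system S9 on the sphere. The representations they save are one-variable models, treated one at a time, and these produce the Askey scheme. In the limits E1 → E2 and E8 → E10 their models do not survive. The limits of the systems were later found in 3D [2], and the 2D contractions of the algebras were studied systematically in [7].

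In this paper we determine, for the nondegenerate 2D systems, which irreducible representations of the limit algebras come from S9. All of them do, in finite or infinite dimension and for all couplings (Theorem 2). The reason, which works in every dimension, is that contractions can be inverted. If the limiting couplings are *regular*, the generators of the original algebra can be realized as polynomials in the generators of the contracted one, by formulas that reduce to the identity in the limit (Theorem 1). Substituting any representation into these formulas saves it. This applies in particular to E1 → E2 and E8 → E10. For $n\ge3$ regularity cannot simply be dropped (Theorem 3).

The prototype of such an inverse is Gell-Mann's formula for so(4) in terms of e(3) [11], and we use it in one step. Individual embeddings of Racah algebras are known: in the Jacobi algebra [9] and its rank two version [5], in the Hahn algebra [17], and in a realization of $\mathfrak{sl}_n$ [6]. Our theorem covers all contractions in all ranks, with control of the limit.

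The $\mathfrak{sl}_2$ description of S9 is from [10], and Frobenius structures appear in superintegrability in [16, 18]. Confluence to truncated current algebras is studied in [8]. The classical geometry behind Section 5.1 goes back, for the algebras $\mathbb C[t]/(t^k)$, to Boalch's description of coadjoint orbits [1] and Hiroe's unfolding [12]; see [3] for quantization. The localization in Lemma 4 appears for $k=2$ in [19].

Section 2 describes the systems and their algebras. Section 3 defines contractions and states the theorems. Section 4 constructs the models. Sections 5 and 6 treat regular and singular couplings, and Section 7 contains final comments. We work over $\mathbb C$.

## 2 Superintegrable systems

Let $A$ be a commutative unital algebra of dimension $n+2\ge4$, with a linear form $\lambda$ such that $(u,v)=\lambda(uv)$ is nondegenerate. Let $b_i,b^i$ be dual bases and put $\Theta=\sum b_ib^i$.

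The algebra $A$ is a product of local algebras. A factor of dimension $k$ has a maximal ideal $\mathfrak m$, whose annihilator in the factor is a line $\mathbb C\sigma$. We normalize $\lambda(\sigma)=1$. The component of $\Theta$ in the factor is then $k\sigma$.

The coupling constants, including the energy, form an element $a\in A$. We call $a$ **regular** if its component in each local factor with $k\ge2$ lies outside $\mathfrak m^2$. Otherwise $a$ is **singular**.

Let $\mathbf x=\sum x_ib_i$ range over the invertible elements of $A$, and put $\mathbf p=\sum b^i\partial_{x_i}$, so that $[\mathbf p,\mathbf x]=\Theta$. A direct computation shows that
$$
e(u)=\tfrac12\lambda(u\mathbf x^2),\qquad h(u)=\lambda(u\mathbf x\mathbf p)+\tfrac12\lambda(u\Theta),\qquad f(u)=-\tfrac12\lambda(u\mathbf p^2+ua\mathbf x^{-2})\tag{2.1}
$$
represent the Lie algebra $\mathfrak g\otimes A$, where $\mathfrak g=\mathfrak{sl}_2$ and $e(u)=e\otimes u$, etc. We identify $\mathfrak g$ with $\mathfrak g\otimes1$ and write $G=\mathrm{PGL}_2(\mathbb C)$.

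On the null cone $e(1)=0$, the conditions $h(1)\Psi=2\Psi$ and $f(1)\Psi=0$ give the conformally covariant equation
$$
(\Delta_n+V)\Psi=0,\qquad V=\lambda(a\mathbf x^{-2}).\tag{2.2}
$$
For $A=\mathbb C^{n+2}$ and $\mathbf x=(s_1,\dots,s_{n+1},i)$ this is the eigenvalue equation of the generic system $\Delta_{S^n}+\sum a_j/s_j^2$.

### 2.1 The symmetry algebra

In $U=U(\mathfrak g\otimes A)$ put
$$
L(u,v)=h(u)h(v)+\{e(u),f(v)\}+\{e(v),f(u)\},\qquad C(u)=\sum_iL(ub_i,b^i).
$$
With $\mathbf e=\sum e(b^i)b_i\in U\otimes A$, and similarly $\mathbf h,\mathbf f$, we have $C(u)=\lambda(u\mathbf C)$, where
$$
\mathbf C=\mathbf h^2+2\mathbf e\mathbf f+2\mathbf f\mathbf e=\mathbf h^2-2\Theta\mathbf h+4\mathbf e\mathbf f .\tag{2.3}
$$
The elements $C(u)$ are central. In (2.1) one has $\mathbf C=-a-\frac34\Theta^2$. Let $U(A,a)$ be the quotient of $U$ by this relation, and define
$$
\mathcal Q(A)=U^G/(U^G\cap U\mathfrak g),\qquad \mathcal Q(A,a)=U(A,a)^G/\big(U(A,a)^G\cap U(A,a)\mathfrak g\big).
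$$
By complete reducibility, $\mathcal Q(A,a)$ is the quotient of $\mathcal Q(A)$ by the same relation. The definition of $\mathcal Q(A)$ does not use $\lambda$. For $A=\mathbb C^{n+2}$ it gives $U(\mathfrak g^{n+1})^G$, the special Racah algebra [4].

The associated graded algebra of $\mathcal Q(A)$ is the ring of SO(3)-invariants of a vector $\Phi(u)\in\mathbb C^3$ depending linearly on $u\in A/\mathbb C1$. By classical invariant theory it is generated by scalar products and determinants. These are the leading terms of $L(u,v)$ and of a symmetrized cubic element $T(u,v,w)$.

The antipode of $U$ fixes $L$ and changes the sign of $T$ and of $[L,L]$. Hence the Poisson bracket formula holds with no lower order terms. With $T$ suitably normalized,
$$
[L(u,u'),L(v,v')]=T(u,v,u'v')+T(u',v,uv')+T(u,v',u'v)+T(u',v',uv).\tag{2.4}
$$
Taking $u'=v'=1$ shows that the ideal $U^G\cap U\mathfrak g$ is generated by the elements
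$$
L(1,u)=h(u)(h(1)-2)+2e(1)f(u)+2e(u)f(1).
$$
These annihilate the solutions of (2.2). So $\mathcal Q(A,a)$ acts on the solutions, with the $L(u,v)$ acting as 2nd order symmetries.

We record two identities. Put $u'=b_i$, $v'=b^iw$ in (2.4) and sum over $i$. The last three terms drop out by skew symmetry, leaving
$$
T(u,v,\Theta w)=\sum_i[L(u,b_i),L(v,b^iw)].\tag{2.5}
$$
Next let $u$ lie in a local factor with $k\ge2$ and satisfy $u\mathfrak m^2=0$. In that factor take $b_0$ to be the unit and $b_i\in\mathfrak m$ for $i\ge1$. Then $b^0=\sigma$ and $ub_i\in\mathbb C\sigma$ for $i\geq1$, so
$$
C(u)=L\big(\sigma,\,2u-\lambda(u)\sigma\big).\tag{2.6}
$$
This equals $-\lambda(au)$ in $U(A,a)$. It is nonzero for some such $u$ exactly when the component of $a$ is outside $\mathfrak m^2$.

**Lemma 1.** *If $n=2$ or $a$ is regular, then $\mathcal Q(A,a)$ is generated by the $L(u,v)$.*

*Proof.* By (2.5), each $T(u,v,\sigma)$ is a sum of commutators of the $L$'s. This suffices if $n=2$ or $A$ is semisimple. Otherwise, by (2.6), some $L(\sigma,z)$ is a nonzero scalar. Consider
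$$
L(\sigma,z)T(u,v,w)-L(u,z)T(\sigma,v,w)-L(v,z)T(u,\sigma,w)-L(w,z)T(u,v,\sigma).
$$
This element of $\mathcal Q(A)$ has order at most 4, because four vectors in $\mathbb C^3$ are dependent. It maps to zero in $\mathcal Q(A/\mathbb C\sigma)$. Hence it is a polynomial in the $L$'s plus a combination of the $T(\sigma,\cdot,\cdot)$, and we can solve for $T(u,v,w)$. ∎

### 2.2 Six nondegenerate superintegrable systems

For $n=2$ there are six Stäckel classes of nondegenerate systems, apart from the isolated exception [14, 7]. Expanding $\mathbf x^{-2}$ shows that their equations $H\Psi=E\Psi$ all have the form (2.2). In the table, $\lambda$ is the coefficient of the highest power of $t$ on each factor.

| System | Potential | $A$ | $\mathbf x$ | Singular couplings |
|---|---|---|---|---|
| S9 | $\sum a_j/s_j^2$ | $\mathbb C^4$ | $(s_1,s_2,s_3,i)$ | none |
| E1 | $a_1(x^2+y^2)+\frac{a_2}{x^2}+\frac{a_3}{y^2}$ | $\mathbb C[t]/(t^2)\times\mathbb C^2$ | $(1-\frac{x^2+y^2}2t,\,x,\,y)$ | $a_1=E=0$ |
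| E2 | $a_1(4x^2+y^2)+a_2x+\frac{a_3}{y^2}$ | $\mathbb C[t]/(t^3)\times\mathbb C$ | $(1+xt-\frac{x^2+y^2}2t^2,\,y)$ | $a_1=a_2=0$ |
| E3′ | $a_1(x^2+y^2)+a_2x+a_3y$ | $\mathbb C[s,t]/(st,s^2-t^2)$ | $1+xs+yt-\frac{x^2+y^2}2t^2$ | $a_1=a_2=a_3=0$ |
| E8 | $a_1z\bar z+\frac{a_2z}{\bar z^3}+\frac{a_3}{\bar z^2}$ | $(\mathbb C[t]/(t^2))^2$ | $(1-z\bar zt,\,\bar z+zt)$ | $a_1=E=0$ or $a_2=a_3=0$ |
| E10 | $a_1(z\bar z-\frac12\bar z^3)+a_2(z-\frac32\bar z^2)+a_3\bar z$ | $\mathbb C[t]/(t^4)$ | $1+\bar zt+zt^2-z\bar zt^3$ | $a_1=a_2=0$ |

A Stäckel transform only changes which linear combination of couplings is called the energy.

The map $u\mapsto C(u)\in\mathcal Q(A)$ is injective. Indeed, the leading term of $C(u)$ is the form $\lambda(uvw)$ on $v,w\in\ker\lambda$. If it vanishes, then $u\ker\lambda\subset\mathbb C1$. So $u$ is not invertible and $u\ker\lambda=0$. Since $\ker\lambda$ is not an ideal, $u=0$.

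Thus the six-dimensional space of $L$'s is spanned by four central elements and two further elements $L_1,L_2$. By (2.5), $R=[L_1,L_2]$ is a nonzero multiple of $T$. Hence $\mathcal Q(A,a)$ has the basis $L_1^iL_2^jR^l$ with $l\in\{0,1\}$.

At a point $\mathbf x$ with $\lambda(u\mathbf x^2)=0$, the symbol of $L(u,u)$ is $(u\mathbf x,\mathbf p)^2$. So $L_1,L_2$ act as independent 2nd order symmetries, and the expansions of $[L_j,R]$ and $R^2$ in this basis are the structure equations of the system. Therefore $\mathcal Q(A,a)$ is the quadratic algebra of [14] with $H=E$. By Schur's lemma for algebras of countable dimension, $H$ is a scalar in every irreducible representation.

## 3 Contractions of superintegrable systems

A **contraction** is a family $(A_\epsilon,\lambda_\epsilon)$ as in Section 2, on a fixed vector space with a fixed unit, holomorphic near $\epsilon=0$. It is a contraction *of the generic system* if $A_\epsilon$ is semisimple for $\epsilon\ne0$. We freely replace $\epsilon$ by a positive power of $\epsilon$.

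This definition includes the usual coordinate limits. Recall that the canonical equations of a space of potentials express the traceless Hessian of $V$ in terms of $V$ and $\nabla V$.

**Lemma 2.** *Let a system (2.2) be moved by a Möbius transformation so that it is nonsingular at the origin of $\mathbb C^n$. It can then be written in the form (2.2) with a fixed unit, a fixed $\lambda$, and a product that is a polynomial function of the coefficients of its canonical equations at the origin.*

*Proof.* Write the ambient space as $\mathbb Co\oplus\mathbb C^n\oplus\mathbb C\iota$, where $o,\iota$ are null and orthogonal to $\mathbb C^n$, and $(o,\iota)=1$. Use the chart $\mathbf x=o+y-\frac12(y,y)\iota$. Replacing $uv$ by $uv/o$ and $\lambda$ by $\lambda(o\,\cdot)$ preserves the bilinear form and the space of potentials. So we may assume $o=1$. Then
$$
yy'=(y,y')\iota+S(y,y')+B(y,y')1,\qquad \iota y=By+(d,y)1,\qquad \iota^2=d+\kappa1,
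$$
where $S$ is a totally symmetric 3-tensor on $\mathbb C^n$, $B$ is symmetric, $d\in\mathbb C^n$ and $\kappa\in\mathbb C$. We find
$$
\mathbf x^{-2}=1-2y+4(y,y)\iota+3S(y,y)+3B(y,y)1+O(y^3).
$$
So the traceless Hessian of $V$ at $0$ is the traceless part of $-3(S,\nabla V)+6BV$. This determines linearly the traceless part of $B$ and, by total symmetry, all of $S$. For orthonormal $y_1,y_2$, associativity gives
$$
(y_1^2,y_2^2)=(y_1y_2,y_1y_2),\qquad (y_1^2,\iota y_2)=(y_1y_2,\iota y_1),\qquad (y_1^2,\iota^2)=(\iota y_1,\iota y_1).
$$
These express in turn $B(y_1,y_1)+B(y_2,y_2)$, $(d,y_2)$ and $\kappa$ as polynomials in quantities already found. ∎

Hence the limits between nondegenerate systems in [14] and [2] are contractions in our sense. In particular, by [2], the nondegenerate conformally flat 3D systems are contractions of the generic one, up to Stäckel transform.

A family of homomorphisms into a fixed algebra $D$ is called *holomorphic* if the image of each generator is a holomorphic function with values in a finite dimensional subspace of $D$. A homomorphism $\rho:\mathcal Q(A_0,a)\to D$ **lifts** if there are holomorphic families $a_\epsilon$ and
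$$
\rho_\epsilon:\mathcal Q(A_\epsilon,a_\epsilon)\to D,\qquad a_0=a,\quad\rho_0=\rho .
$$
A representation $M$ is **saved** if its map to $\operatorname{End}M$ lifts. An **inverse** of the contraction at $a$ is a lift of the identity map of $\mathcal Q(A_0,a)$. It has the form
$$
L(u,v)\mapsto L(u,v)+\sum_{\text{finite}}c_i(\epsilon)q_i,\qquad q_i\in\mathcal Q(A_0,a),\quad c_i(0)=0 .
$$

**Theorem 1.** *In every dimension $n\ge2$, every contraction has an inverse at every regular $a$. Consequently every representation of $\mathcal Q(A_0,a)$ is saved. A finite dimensional irreducible one is a limit of irreducible representations of the same dimension.*

**Theorem 2.** *Let $n=2$. For each of the six classes and all values of the couplings and energy, every irreducible representation of the quadratic algebra is a limit of representations of the S9 algebra on the same vector space. A contraction of S9 has an inverse at $a$ if and only if $a$ is regular.*

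For singular $a$, "limit" means that the representation is saved in a contraction of S9 to a system whose algebra is the given one, up to an affine change of $L_1,L_2$.

**Theorem 3.** *For each $n\ge3$ there are a limit $A$ of the generic system, a singular $a$, and a one-dimensional representation of $\mathcal Q(A,a)$ that is saved in no contraction of the generic system to $A$.*

The next lemma allows us to take limits in stages.

**Lemma 3.** *Fix a contraction and an algebra $D$ of countable dimension. Let $\rho^\delta:\mathcal Q(A_0,a^\delta)\to D$ be a holomorphic family over a disc about $\delta=0$. If $\rho^\delta$ lifts for all $\delta\ne0$, then $\rho^0$ lifts.*

*Proof.* Exhaust $D$ by increasing finite dimensional subspaces $D_r$, each containing the images of the generators under all $\rho^\delta$. Let $Z_r$ be the set of triples $(\epsilon,a,\rho)$, where $\rho:\mathcal Q(A_\epsilon,a)\to D$ is a homomorphism sending the generators into $D_r$. The relations among the generators depend holomorphically on $(\epsilon,a)$, so $Z_r$ is analytic. So is the closure $Z_r'$ of its part over $\epsilon\ne0$.

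By the curve selection lemma, $\rho^\delta$ lifts exactly when $(0,a^\delta,\rho^\delta)\in Z_r'$ for some $r$. One value of $r$ serves for uncountably many $\delta$. By the identity theorem it serves for all $\delta$. ∎

## 4 Models of superintegrable systems

In this section and in Sections 5.1 and 5.2, $A$ has any dimension $k\ge2$; it will be one factor of the algebra in Theorem 1. Put $\mathfrak l=\mathfrak g\otimes A$ and $\mathcal G=\mathrm{PGL}_2(A)$.

### 4.1 Differential operator models

Let $\mathfrak p\subset\mathfrak l$ be a subalgebra with a character $\chi$. Then $\mathfrak l$ acts by left translation on local functions $F$ on $\mathcal G$ whose right derivatives satisfy $R_pF=\chi(p)F$ for $p\in\mathfrak p$. We restrict such functions to a transversal.

Let $\Omega=G\times\mathbb C^r$ and $j(g,w)=gq(w)$, where $q:\mathbb C^r\to\mathcal G$ is polynomial. Put $\omega=j^{-1}dj$. We use two situations.

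(i) The map $\omega:T_y\Omega\to\mathfrak l/\mathfrak p$ is bijective at every point. Put $\bar\Omega=\Omega$, and let $D=\mathcal D(\Omega)$ be its ring of differential operators.

(ii) The element $h(1)$ lies in $\mathfrak p$, and the diagonal torus $\mathbb T\subset G$ acts on $\Omega$ with $j(yt)=j(y)t$. The map $\omega$ is onto $\mathfrak l/\mathfrak p$, with kernel spanned by the generator $\tau$ of this action. Put $\bar\Omega=\Omega/\mathbb T$ and $D=\mathcal D(\Omega)^{\mathbb T}/(\tau-\chi(h(1)))$.

In both cases $D$ is a ring of twisted differential operators on the smooth affine variety $\bar\Omega$. For $\xi\in\mathfrak l$ write $\operatorname{Ad}(j)^{-1}\xi=\omega(v_\xi)+p_\xi$, with $v_\xi$ a vector field and $p_\xi$ a function with values in $\mathfrak p$. Left translation becomes the homomorphism
$$
\rho:U(\mathfrak l)\to D,\qquad \rho(\xi)=-v_\xi-\chi(p_\xi).\tag{4.1}
$$
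It has three properties.

(a) On $\mathfrak g$ it is left translation on $G$, whatever $\mathfrak p,\chi,q$ may be.

(b) If $C(u)$ acts by a given scalar on all vectors of $\mathfrak p$-weight $\chi$, then $\rho(C(u))$ is that scalar. This holds because the left and right actions of $C(u)$ on functions agree.

(c) If the data are holomorphic in a parameter, with $\chi(h(1))$ constant in case (ii), then $D$ is fixed and $\rho$ is a holomorphic family. Indeed, use a left invariant frame on $G$, omitting $h$ in case (ii). Finding $v_\xi$ then requires inverting a square matrix of regular functions on $\Omega$. Its determinant has no zeros on $G\times\mathbb C^r$, so it depends on the parameter only.

### 4.2 When a model is the whole algebra

**Lemma 4.** *Let $A$ be local and $a\notin\mathfrak m^2$. Suppose that $\dim\bar\Omega=k$, that the action of $\mathfrak l$ on $\bar\Omega$ comes from a transitive action of $\mathcal G$, and that $\rho(\mathbf C)=-a$. Then $\rho:U(A,a)\to D$ is an isomorphism.*

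*Proof.* Here $\Theta^2=0$, so $\rho$ factors through $U(A,a)$. We begin with a vanishing statement.

$(*)$ *If a $U(A,a)$-module $M$ has a compatible $G$-action and $e(\sigma)$ acts locally nilpotently, then $M=0$.*

The conjugates of $e(\sigma)$ span the abelian ideal $\mathfrak g\otimes\sigma$. If $M\neq0$, their common kernel is a nonzero submodule. Every $L(\sigma,z)$ vanishes on it, whereas one of them is a nonzero scalar by (2.6). This proves $(*)$.

By transitivity, multiplication $\mathbb C[\bar\Omega]\otimes U(\mathfrak l)\to D$ is surjective. Hence the adjoint action of $\mathfrak l$ on $D$ integrates to a rational action of $\mathcal G$. By $(*)$, $\rho(e(\sigma))\ne0$.

The ring $D$ is a domain of Gelfand–Kirillov dimension $2k$. The powers of a locally ad-nilpotent regular element form an Ore set, and inverting them preserves this dimension [15, Chapter 4]. So $D'=D[\rho(e(\sigma))^{-1}]$ is also a domain of dimension $2k$.

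Since $\mathbf e$ is $e(\sigma)$ plus a commuting nilpotent element, inverting $e(\sigma)$ lets us solve (2.3) for $\mathbf f$. Thus $U(A,a)[e(\sigma)^{-1}]$ is a quotient of
$$
\mathcal W=U(e\otimes A+h\otimes A)[e(\sigma)^{-1}]\cong\mathcal D(A^\times).
$$
Here the $e(u)$ are the linear coordinates on $A^\times$ and the $h(u)$ are its invariant vector fields. The algebra $\mathcal W$ is central simple, so it embeds in $D'$.

We show that $\mathcal W=D'$. Let $\mathcal O=\mathbb C[A^\times]\subset\mathcal W$. The centralizer of $\mathcal O$ in $D'$ is an $\mathcal O$-module with a compatible rational action of the diagonal subgroup $A^\times\subset\mathcal G$. This group acts simply transitively on $\operatorname{Spec}\mathcal O$. So the centralizer is $\mathcal O\otimes\mathcal Z$, where $\mathcal Z$ is its subalgebra of invariants.

Now $\mathcal Z$ commutes with $\mathcal W$, so $\mathcal W\otimes\mathcal Z$ embeds in $D'$. A transcendental element of $\mathcal Z$ would give dimension at least $2k+1$. As $\mathcal Z$ is a domain, $\mathcal Z=\mathbb C$.

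Every element of $D'$ is killed by all $(m+1)$-fold commutators with the $e(u)$, for some $m$. Its $m$-fold commutators form a symmetric tensor with values in $\mathcal O$. Some differential operator in $\mathcal W$ has the same tensor. Subtracting it and using induction on $m$ gives $D'=\mathcal W$.

Thus $\rho$ becomes bijective when $e(\sigma)$ is inverted. Its kernel and cokernel satisfy the hypotheses of $(*)$, so both vanish. ∎

## 5 Limits with regular couplings

### 5.1 Invertible couplings

Let $A_\epsilon$ be a family with $A_0$ local, and let $a\in A_0$ be invertible. We construct a holomorphic family of homomorphisms
$$
U(\mathfrak g\otimes A_\epsilon)\to U(A_0,a)\tag{5.1}
$$
that are the identity on $\mathfrak g$, send each $C(u)$ to a scalar, and reduce to the quotient map at $\epsilon=0$.

Each $A_\epsilon$ has a one-dimensional ideal $\mathbb C\sigma_\epsilon$ and a character $\mu_\epsilon$ that kills it. The set of these choices is analytic and proper over the $\epsilon$-disc. By curve selection we can make them holomorphically, after replacing $\epsilon$ by a power. Normalize $\lambda_\epsilon(\sigma_\epsilon)=1$, so that $\sigma_0=\sigma$. The annihilator $\mathfrak m_\epsilon=\sigma_\epsilon^\perp$ is a maximal ideal. Put
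$$
\mathfrak p_\epsilon=h\otimes A_\epsilon+e\otimes\mathfrak m_\epsilon+\mathbb Cf(\sigma_\epsilon).\tag{5.2}
$$
This is a subalgebra, since $\mathfrak m_\epsilon\sigma_\epsilon=0$. For $\nu\in A_0$, define a character by $\chi(h(u))=\lambda_0(\nu u)$ and $\chi=0$ on the other two summands.

Take $b_0=1$ and $b_i\in\mathfrak m_\epsilon$ for $i\geq1$, so that $b^0=\sigma_\epsilon$. On a vector of weight $\chi$, the element $\{e(ub_i),f(b^i)\}$ acts as $h(ub_ib^i)$ for $i\ge1$ and as $-h(u\sigma_\epsilon)$ for $i=0$. So each $C(u)$ acts by a scalar. At $\epsilon=0$ we obtain
$$
\mathbf C=\nu^2+2(\Theta-2\sigma)\nu=\big(\nu+(k-2)\sigma\big)^2.\tag{5.3}
$$
We choose $\nu=\sqrt{-a}-(k-2)\sigma$, which is possible because $a$ is invertible.

Let $w$ range over a holomorphically varying complement of $\mathbb C\sigma_\epsilon$ in $\ker\mu_\epsilon$, identified with $\mathbb C^{k-2}$. Put $q(w)=\exp f(w)$. The torus $\mathbb T$ acts on $G$ on the right and rescales $w$, with $j(yt)=j(y)t$.

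We have
$$
\mathfrak l/\mathfrak p_\epsilon=e\otimes(A_\epsilon/\mathfrak m_\epsilon)\ \oplus\ f\otimes(A_\epsilon/\mathbb C\sigma_\epsilon).
$$
The form $\omega$ sends the directions $f$ and $\partial_w$ to $f(1)$ and the $f(w')$, which form a basis of the second summand. It sends the direction $e$ to $e(1)$ modulo that summand. So we are in case (ii), and (4.1) gives a holomorphic family $\rho_\epsilon$ with values in a fixed algebra $D$.

At $\epsilon=0$, the map $(g,w)\mapsto(gw,g\infty)$ identifies $\bar\Omega$ with the set of pairs in $\mathbb P^1(A_0/\mathbb C\sigma)\times\mathbb P^1(\mathbb C)$ that are distinct modulo $\mathfrak m$. This is the $\mathcal G$-orbit of $(0,\infty)$, whose stabilizer has Lie algebra $\mathfrak p_0$. By Lemma 4, $\rho_0:U(A_0,a)\to D$ is an isomorphism. Then $\rho_0^{-1}\rho_\epsilon$ is the required family (5.1).

### 5.2 Nilpotent couplings

Now let $A$ be a fixed local algebra and $a\in\mathfrak m\setminus\mathfrak m^2$. We construct a holomorphic family
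$$
\psi_\delta:U(A,a^\delta)\to U(A,a),\qquad a^0=a,\quad\psi_0=\mathrm{id},\tag{5.4}
$$
equal to the identity on $\mathfrak g$, with $a^\delta$ invertible for $\delta\ne0$.

**1) $k=2$.** Here $\mathfrak l$ is e(3), with rotations $J_i$ satisfying $[J_i,J_j]=\varepsilon_{ijl}J_l$ and translations $P_i=J_i\otimes\sigma$. The $C(u)$ are spanned by $P^2$ and $J\cdot P$. In $U(A,a)$ we have $P^2=0$, and $J\cdot P$ is a nonzero scalar.

Following Gell-Mann, put $K=\frac12[J^2,P]$. Since $\operatorname{ad}J^2$ is a derivation,
$$
[P_i,K_j]+[K_i,P_j]=0,\qquad P\cdot K+K\cdot P=0,\qquad J\cdot K=0 .
$$
Moreover, for a constant $c$,
$$
[K_i,K_j]=-P^2\varepsilon_{ijl}J_l,\qquad K^2=P^2(J^2+c)-(J\cdot P)^2.\tag{5.5}
$$
The leading terms in (5.5) are the Poisson identities for $P\times J$. No other terms can occur, because the quadratic polynomials in $P$ contain no vector representation.

Hence the components of $P+\delta K$ commute in $U(A,a)$. Also $J\cdot(P+\delta K)=J\cdot P$ and $(P+\delta K)^2=-\delta^2(J\cdot P)^2$, which is nonzero for $\delta\ne0$. So $J\mapsto J$, $P\mapsto P+\delta K$ gives (5.4).

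**2) $k\ge3$.** Put $\hat A_\delta=A[s]/(s^2+a-\delta^2)$. For $\delta\ne0$, let $\nu\in A$ be the square root of $\delta^2-a$ with residue $\delta$. Let $\mathcal J_\delta$ be the kernel of the surjection
$$
\hat A_\delta\to A/\mathbb C\sigma\times\mathbb C,\qquad s\mapsto(\nu,-\delta).
$$
It is a $k$-dimensional subspace of $A\oplus As$, rational in $\delta$. So it extends holomorphically to $\delta=0$, and the limit is an ideal. Put $A'_\delta=\hat A_\delta/\mathcal J_\delta$.

The group $\mathcal G$ acts on $\mathbb P^1(A'_\delta)$. Write elements of $\mathfrak l$ as vector fields $\xi=(\xi_0+\xi_1x+\xi_2x^2)\partial_x$ with $\xi_i\in A$. The stabilizer of the point $s$ has Lie algebra
$$
\mathfrak p_\delta=\{\xi:\ \xi_0+\xi_1s+\xi_2s^2\in\mathcal J_\delta\},
$$
of codimension $k$ for all $\delta$. Define
$$
\chi_\delta(\xi)=\tfrac12\lambda\big((\delta^2-a)\xi_2-\xi_0\big).
$$
For $\delta\ne0$, this form vanishes on $u(x\pm\nu)^2\partial_x$ and takes the value $\lambda(u\nu)$ on $u\nu^{-1}(x^2-\nu^2)\partial_x$. So the Möbius map taking $\nu,-\nu$ to $0,\infty$ carries $(\mathfrak p_\delta,\chi_\delta)$ to the pair in (5.2), with parameter $\pm\nu$. Therefore $\chi_\delta$ is a character, also at $\delta=0$ by continuity. By (5.3) the corresponding couplings are
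$$
a^\delta=a-\delta^2\mp2(k-2)\delta\sigma .
$$

It remains to find a transversal. Since $a\notin\mathfrak m^2$, there is a homomorphism $A\to\mathbb C[t]/(t^2)$ with $a\mapsto-t$. It kills $\sigma$, because $\sigma\in\mathfrak m^2$ when $k\ge3$. Setting $t=s^2-\delta^2$ gives a surjection
$$
\hat A_\delta\to\mathbb C[s]/\big((s-\delta)^2(s+\delta)\big).
$$
Its kernel $\mathcal I_\delta$ lies in $\mathfrak m\hat A_\delta$. It contains $\mathcal J_\delta$ for $\delta\ne0$, and hence for all $\delta$.

Let $w=\alpha+\beta s$ range over a holomorphically varying complement of $\mathcal J_\delta$ in $\mathcal I_\delta$, identified with $\mathbb C^{k-3}$. Then $\alpha,\beta\in\mathfrak m$. Let $q(w)\in\mathcal G$ be the affine map $x\mapsto(1+\beta)x+\alpha$, so that $q(w)s=s+w$.

The group $G$ acts simply transitively on the embeddings of the length three scheme $\operatorname{Spec}(\hat A_\delta/\mathcal I_\delta)$ in $\mathbb P^1$. Hence $(g,w)\mapsto g(s+w)$ is an isomorphism of $\Omega$ onto the open set of points of $\mathbb P^1(A'_\delta)$ that restrict to such an embedding. So we are in case (i) for all $\delta$, and we obtain a holomorphic family $\rho_\delta$.

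At $\delta=0$ this open set is $\mathcal G$-stable, because $\mathfrak m$ maps into the ideal $(s^2)$ of $\mathbb C[s]/(s^3)$. It is therefore the orbit of $s$. By continuity $\rho_0(\mathbf C)=-a$, so Lemma 4 applies. Then $\psi_\delta=\rho_0^{-1}\rho_\delta$ gives (5.4).

### 5.3 Proof of Theorem 1

The idempotents of $A_0$ extend holomorphically, so $A_\epsilon$ splits into families whose limits are local. The enveloping algebra is the tensor product over these families.

Suppose first that $a$ is invertible in every factor with $k\ge2$. Use (5.1) on those factors and the quotient map on the factors with $k=1$. The tensor product is the identity on $\mathfrak g$. It therefore preserves $G$-invariants and the left ideal generated by $\mathfrak g$. The scalar values of the $C(u)$ define $a_\epsilon$, and the induced maps $\mathcal Q(A_\epsilon,a_\epsilon)\to\mathcal Q(A_0,a)$ form an inverse.

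For general regular $a$, use (5.4) on the remaining factors. This gives a holomorphic family $\mathcal Q(A_0,a^\delta)\to\mathcal Q(A_0,a)$ equal to the identity at $\delta=0$. For $\delta\ne0$ these maps lift, by composition with the inverse at $a^\delta$. By Lemma 3 the identity lifts.

Composing the inverse with any representation saves it. In finite dimensions, irreducibility persists for small $\epsilon$ by Burnside's theorem. ∎

The proof also shows that the algebras depend very little on $A$.

**Corollary.** *Let $A$ have local factors of dimensions $k_j$, and let $a$ be regular. Then $\mathcal Q(A,a)\cong\mathcal Q(A',a')$ with $A'=\prod\mathbb C[t]/(t^{k_j})$ and $a'$ regular. Hence, after a possibly nonlinear change of generators, every representation of $\mathcal Q(A,a)$ is a limit of representations of the Racah algebra.*

*Proof.* Factors with $k\le2$ already have this form. For the others, $U(A,a)\cong D$. The algebra $D$, with its copy of $\mathfrak g$, depends only on $k$ and $\lambda(\nu)$ in Section 5.1, and only on $k$ in Section 5.2. All these data occur for $\mathbb C[t]/(t^k)$. Finally, $A'$ is the limit of the semisimple algebras $\prod\mathbb C[t]/(t^{k_j}-\epsilon)$. ∎

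### 5.4 Contraction S9 → E1

As an example, take E1 with $a_1\ne0$, so that $P^2\neq0$. By (5.5), the elements $J$ and $P+\delta K$ satisfy the relations of $\mathfrak g\otimes\mathbb C[t]/(t^2+\delta^2P^2)$, with scalar Casimirs. In the symmetry algebra, $J^2$ is an affine function of the angular symmetry $L_2$. The Cartesian symmetry $L_1$ is linear in $P$. An inverse is therefore
$$
L_1\mapsto L_1+\epsilon[L_1,L_2],\qquad L_2\mapsto L_2 .
$$
For $\epsilon\ne0$ these two elements satisfy the S9 relations after an affine change. This is an embedding of the kind found in [17].

## 6 Limits with singular couplings

### 6.1 Two dimensions

We prove Theorem 2. Each of the six systems is a contraction of S9, so Theorem 1 settles the regular couplings. For singular couplings we first identify the algebras, using the operators of [14].

**1) E1 and E8.** For E1 with $a_1=E=0$, put $\theta=-\frac12(x\partial_x+y\partial_y)$. For E8 with $a_2=a_3=0$, put $\theta=-\frac12(z\partial_z-\bar z\partial_{\bar z})$. The other singular case of E8 follows by exchanging the two factors of $A$. In each case $\theta$ preserves solutions, $[\theta,L_1]=L_1$, and $L_2=-4\theta^2+\text{const}$ on solutions. Put
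$$
X=L_1,\qquad Y=\theta^2,\qquad \mathcal S=\langle X,\theta:\ [\theta,X]=X\rangle .
$$

**2) E2 and E10.** For E2 with $a_1=a_2=0$, put $u=\partial_x$, $\kappa=E$ and $Y=L_2$. For E10 with $a_1=a_2=0$, put $u=\partial_z$, $\kappa=a_3/4$ and $Y=-L_2/2$. Then $u$ preserves solutions, and on solutions $L_1$ equals $\kappa-u^2$ up to a constant. Put
$$
X=\kappa-u^2,\qquad \mathcal S=\langle u,Y:\ [u,Y]=X\rangle .
$$

In both cases $\mathcal S$ acts faithfully on local solutions. Indeed, a nonzero ideal contains a nonzero polynomial in $X$, respectively in $u$, and the symbol of such a polynomial does not vanish on the whole characteristic cone.

The commutator $[X,Y]$ is $-X(2\theta+1)$, respectively $-2Xu$. So the monomials $X^iY^j[X,Y]^l$, $l\in\{0,1\}$, are independent. Hence $\mathcal Q=\mathcal Q(A,a)$ is the subalgebra of $\mathcal S$ generated by $X$ and $Y$. In particular, case 1 is the algebra of E1 with all couplings and energy zero. Case 2 is the algebra of E2 with $a_1=a_2=0$, $a_3=-\frac34$, $E=\kappa$. We work with these two representatives.

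The element $X$ is normal in $\mathcal S$. The ideal $I=X\mathcal S$ lies in $\mathcal Q$, and $\mathcal Q/I=\mathbb C[Y]$. Let $M$ be an irreducible $\mathcal Q$-module. If $IM=0$, then $M$ is one-dimensional and $L_1=0$ on it.

Otherwise $M=IM$, and the rule $s(im)=(si)m$ makes $M$ an irreducible $\mathcal S$-module. The rule is well defined because no nonzero vector is killed by $I$. The kernel and image of $X$ are $\mathcal S$-submodules, so $X$ is invertible on $M$. Thus $M$ is a module over $D=\mathcal S[X^{-1}]$. By Theorem 1 and Lemma 3, it is saved once we deform the inclusion $\mathcal Q\subset D$ to regular couplings.

In case 1, $D=\mathbb C\langle t^{\pm1},\partial_t\rangle$, with $X=t$ and $\theta=t\partial_t$. The E1 algebra with zero potential and energy $\delta$ acts on plane wave amplitudes by $L_1=\delta\sin^2\phi$, $L_2=\partial_\phi^2$. In the variable $t=\delta\sin^2\phi$ this reads
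$$
L_1=t,\qquad L_2=-4\theta^2+\delta(4t\partial_t^2+2\partial_t).
$$
These couplings are regular for $\delta\ne0$, and $\delta=0$ gives the inclusion.

In case 2, take E2 with $a_1=0$, $a_2=\delta$, $a_3=-\frac34$, which is regular for $\delta\ne0$. Its symmetries are
$$
L_1=\partial_y^2+a_3y^{-2},\qquad L_2=xL_1-\partial_x\big(y\partial_y+\tfrac12\big)-\tfrac14\delta y^2,
$$
with structure equations
$$
[L_1,R]=-2\delta L_1,\qquad [L_2,R]=6L_1^2-4EL_1+2\delta L_2,\qquad R^2=4L_1^2(E-L_1)-2\delta\{L_1,L_2\}.
$$
The element $v=X^{-1}Y\in D$ satisfies $[u,v]=1$. Put
$$
L_1=\kappa-u^2-\delta v,\qquad L_2=L_1v .
$$
Then $R=-2L_1u$. Using $[L_1,u]=\delta$ and $[L_1,v]=-2u$, one checks the three equations with $E=\kappa$. Again $\delta=0$ gives the inclusion.

**3) E3′.** By homogeneity under dilations, every term on the right of the structure equations contains one of $a_1,a_2,a_3$. At singular couplings $R$ is therefore central with $R^2=0$, and $\mathcal Q/(R)=\mathbb C[L_1,L_2]$. All irreducible representations are one-dimensional.

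**4) One-dimensional representations.** Let $\sigma$ belong to the factor in which $a$ is singular. By (2.6), $L(\sigma,z)=0$ for all $z$ in that factor with $z\mathfrak m^2=0$. For E3′ these $z$ span $A/\mathbb C1$. For E1 and E2 they span it together with the idempotent $1_y$ of the coordinate $y$, and (2.1) gives $L(\sigma,1_y)=-\frac12L_1$.

So each of the one-dimensional representations above kills all $L(\sigma,z)$. It also kills $T$, which is a multiple of $R$. Hence it factors through $\mathcal Q(A/\mathbb C\sigma)$.

Extend $\sigma$ to $\sigma_\epsilon$ as in Section 5.1. The algebra $A_\epsilon/\mathbb C\sigma_\epsilon$ has dimension 3. By (2.4), $\mathcal Q(A_\epsilon/\mathbb C\sigma_\epsilon)$ is a commutative polynomial ring in three of the $L$'s. Keeping their values fixed saves the representation. This proves the first part of Theorem 2.

**5) Singular couplings admit no inverse.** Each singular algebra has a line of one-dimensional representations. Composing them with an inverse would give, for small $\epsilon\ne0$, a nonconstant polynomial curve of one-dimensional representations of a single S9 algebra.

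Such a representation is a common zero of the two quadratic expressions for $[L_1,R]$ and $[L_2,R]$. By [14, Section 2.1], their leading forms are nonzero multiples of $L_1(L_1+2L_2)$ and $L_2(2L_1+L_2)$. These have no common factor, so there are at most four zeros. This contradiction completes the proof of Theorem 2. ∎

### 6.2 Higher dimensions

We prove Theorem 3. Let $A=\mathbb C\oplus\mathbb C^n\oplus\mathbb C\sigma$, with $vw=(v,w)\sigma$ and $v\sigma=\sigma^2=0$ for $v,w\in\mathbb C^n$. This is the isotropic oscillator with linear terms. By Lemma 2 it is the limit of the generic system under dilation about a nonsingular point. Take $a=0$.

The quotient $\mathcal Q(A/\mathbb C\sigma)$ is the commutative ring of invariants of $n$ vectors $\Phi_i=\Phi(v_i)\in\mathbb C^3$, where the $v_i$ are orthonormal. In it the $C(u)$ with $u\in\mathfrak m$ vanish, and $C(1)$ is a multiple of $\sum\Phi_i\cdot\Phi_i$.

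Choose $\Phi_i$ with $\sum\Phi_i\cdot\Phi_i=0$ and $\Phi_1,\Phi_2,\Phi_3$ linearly independent. Evaluation at $s\Phi$ gives a one-dimensional representation of $\mathcal Q(A,0)$ on which $T(v_1,v_2,v_3)\ne0$ for $s\ne0$. If $A_\epsilon$ is semisimple, then $\Theta$ is invertible. By (2.5), every $T$ then vanishes in every one-dimensional representation. So this representation cannot be saved.

The failure remains if only the 2nd order generators are required to converge. By the antipode argument, $T(v_1,v_2,v_3)^2$ is a nonzero multiple of the symmetrized determinant $\det(L(v_i,v_j))_{i,j\le3}$, plus a polynomial of degree at most two in the $L$'s. The coefficients of this polynomial are polynomials in the structure constants of the algebra. Setting $T=0$ gives an equation satisfied by all limits of one-dimensional Racah representations. At $s\Phi$ the determinant grows like $s^6$ and the other terms are $O(s^4)$, so the equation fails for large $s$. ∎

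## 7 The contraction scheme and final comments

At regular couplings, each arrow between nondegenerate systems in the contraction scheme of [14] now comes with homomorphisms that carry all representations along it. The inverse supplies the couplings $a_\epsilon$. Some such choice is unavoidable, since a finite dimensional representation can persist only while the energy remains quantized.

In 2D the picture for nondegenerate systems is complete: every irreducible representation comes from S9, and inverses exist exactly at the regular couplings. For $n\ge3$ we have not determined which singular couplings, if any, admit an inverse. The example of Theorem 3 is a representation of the abstract algebra with its structure constants specialized, and is not claimed to occur on solutions of the Schrödinger equation. We have not treated unitarity, or the algebras of degenerate systems, which have an additional 1st order generator.
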